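\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathcal{H}_2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CS}{\mathcal{C}(S)}
\newcommand{\mcg}{\operatorname{MCG}}

\begin{document}

\title[Convex cocompactness in the genus two handlebody group]{An Elementary Proof of Convex Cocompactness in the Genus Two Handlebody Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the theorem of Chesser and Leininger that every finitely generated, purely pseudo-Anosov subgroup of the genus $2$ handlebody group is convex cocompact. It uses no subsurface projections or distance formulas.
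\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Convex cocompact subgroups of the mapping class group $\mcg(S)$ of a closed surface were introduced by Farb and Mosher \cite{FM}. By work of Kent--Leininger \cite{KL} and Hamenst\"adt \cite{Ham}, they are exactly the finitely generated subgroups whose orbit maps to the curve graph $\CS$ are quasi-isometric embeddings. Such a subgroup is \emph{purely pseudo-Anosov}: each of its elements is pseudo-Anosov or has finite order. A well-known question, going back to \cite[Question~1.5]{FM}, asks whether every finitely generated, purely pseudo-Anosov subgroup is convex cocompact.

The answer is yes inside a number of particular subgroups of mapping class groups; see for example \cite{KLS,DKL,KMT,Tsh}. Bestvina, Bromberg, Kent, and Leininger \cite{BBKL} showed that it is also yes for undistorted subgroups.

From now on, $S$ is the boundary of a genus $2$ handlebody $V_2$, and $\hh<\mcg(S)$ is the \emph{handlebody group}, formed by the mapping classes that extend to $V_2$. We give a new proof of the main theorem of \cite{CL}.

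\begin{theorem}[Chesser--Leininger]\label{thm:main}
Every finitely generated, purely pseudo-Anosov subgroup $G<\hh$ is convex cocompact in $\mcg(S)$.
\end{theorem}

As observed in \cite{CL}, this contains an earlier theorem of Tshishiku \cite{Tsh}, because the genus $2$ Goeritz group lies in $\hh$.

\begin{cor}[Tshishiku]
A subgroup of the genus $2$ Goeritz group that is finitely generated and purely pseudo-Anosov is convex cocompact in $\mcg(S)$.
\end{cor}

The proof in \cite{CL} electrifies a tree of Hamenst\"adt and Hensel \cite{HH} to embed $G$ in the disk graph. It then compares the distance formulas of Masur--Schleimer \cite{MS} and Masur--Minsky \cite{MM2} to see that $G$ is undistorted, and concludes with \cite{BBKL}. We use none of these results, nor the hyperbolicity of $\CS$. Instead we bound distance in $\CS$ directly, by recording the order in which a geodesic crosses the curves of a pants decomposition. Besides the characterization of convex cocompactness above, we need only textbook facts, chiefly about curves and geodesic laminations. Genus $2$ is used in \S\ref{S:tree}, where it matters that a cut system cuts $S$ into a four-holed sphere.

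\subsection{Sources of the ideas}
The tree of \S\ref{S:tree} is that of Cho and McCullough \cite{CM}; we include a short proof that it is a tree. Lemma~\ref{lem:legal} is a variant of the analysis of waves in genus $2$ by Masur \cite{Masur} and Hamenst\"adt--Hensel \cite[\S4]{HH}. Passing to a cocompact subtree, and the count in Lemma~\ref{lem:M}, follow \cite[\S2.2]{CL}. Legal segments and their growth are modeled on train track maps, as in \cite{BFH}. Bounding distance by a nesting property is an idea of Masur and Minsky \cite{MM1}, and our limiting argument descends from those of Kobayashi \cite{Kob} and Luo (see \cite{MM1}).

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The group $\mcg(S)$ is virtually torsion free, and whether an orbit map is a quasi-isometric embedding can be checked on a finite index subgroup. We therefore take $G$ to be torsion free. Every nontrivial element is then pseudo-Anosov, so \emph{$G$ acts freely on the set of curves}.

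There are three steps. In \S\ref{S:tree} we describe a tree $\T$ on which $\hh$ acts, and define what it means for a geodesic segment in $S$ to be legal at a given stage of a path in $\T$. In \S\ref{S:growth} we show that, along paths in a $G$--cocompact subtree, the crossing numbers of legal segments grow exponentially toward the start of the path (Lemma~\ref{lem:growth}). In \S\ref{S:nesting} we prove that if a curve has a legal segment with many crossings at one stage, then so does every disjoint curve a fixed number of stages earlier (Proposition~\ref{prop:nesting}). This gives a linear lower bound on distance in $\CS$.

Fix a hyperbolic metric on $S$. A \emph{curve} is an isotopy class of essential simple closed curves, identified with its geodesic representative, and $i(\cdot,\cdot)$ is geometric intersection number. A \emph{segment} is a compact geodesic path; a segment of a curve may run around it many times. A \emph{crossing} is a transverse intersection, and crossings of a segment are counted with multiplicity.

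\subsection{The tree of cut systems}\label{S:tree}

A \emph{meridian} is a curve bounding a disk in $V_2$. A \emph{pair}, or cut system, consists of two disjoint meridians whose union does not separate $S$. A \emph{triple} consists of three disjoint non-separating meridians. A triple cuts $S$ into two pairs of pants, each bounded by one side of each of the three curves, so any two of its curves form a pair. Let $\T$ be the graph whose vertices are the pairs and the triples, with each triple joined to the three pairs it contains.

A pair cuts $S$ into a four-holed sphere. Recall that in a four-holed sphere every non-peripheral curve separates, any two distinct such curves cross, and every essential arc is disjoint from exactly one of them.

By a \emph{path} in $\T$ we mean a non-backtracking edge path
\[ Z_0,\ P_1,\ Z_1,\ P_2,\ Z_2,\ \ldots \]
that starts at a pair and either ends at a pair or is infinite. An infinite path is a \emph{ray}. Thus the $Z_k$ are pairs and $P_k=Z_{k-1}\cup Z_k$. We write $Z_{k-1}=\{a_k,r_k\}$, where $r_k$ is retained in $Z_k$ and $a_k$ is not.

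\begin{definition}
Given a path and $k\geq 1$, a segment is \emph{$k$--legal} if it crosses $a_k$ between any two of its crossings with $Z_k$. A curve or complete geodesic is $k$--legal if all of its segments are.
\end{definition}

\begin{lemma}\label{lem:legal}
Every $(k+1)$--legal segment is $k$--legal.
\end{lemma}

\begin{proof}
Name the curves so that
\[ P_k=\{a,b,c\},\quad Z_k=\{b,c\},\quad P_{k+1}=\{b,c,d\},\quad Z_{k+1}=\{c,d\}. \]
Then $a_k=a$, $a_{k+1}=b$, and $a\neq d$. A segment that is not $k$--legal contains an arc $\omega$ that joins consecutive crossings with $b\cup c$ and misses $a$. This is an essential arc in the four-holed sphere obtained by cutting along $b\cup c$, so it crosses $d$. (The segments we consider all lie on simple geodesics, so $\omega$ is embedded there.)

If $\omega$ has an endpoint on $c$, then it contains an arc from $c$ to $d$ that misses $b$. Otherwise both endpoints lie on $b$, and on the same side of $b$, since $\omega$ lies in one pair of pants of $P_k$. As $d$ separates the four-holed sphere, $\omega$ then crosses $d$ at least twice, and so contains an arc from $d$ to $d$ that misses $b$. In both cases the segment is not $(k+1)$--legal.
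\end{proof}

We record two facts about legal curves. First, directly from the definition,
\begin{equation}\label{E:monotone}
i(\gamma,Z_{k-1})\ \geq\ i(\gamma,a_k)\ \geq\ i(\gamma,Z_k)\qquad\text{for every $k$--legal curve $\gamma$.}
\end{equation}
Second, suppose a path ends at $Z_n$ with $n\geq 2$, and let $\beta$ be its \emph{last curve}, the one in $Z_n\setminus Z_{n-1}$. Since $\beta$ does not cross $Z_n$, it is $n$--legal. It crosses $a_{n-1}\in Z_{n-2}$, since these are distinct curves in the complement of $Z_{n-1}$. By Lemma~\ref{lem:legal} and \eqref{E:monotone},
\begin{equation}\label{E:last}
\text{$\beta$ is $k$--legal for $1\leq k\leq n$, and crosses $Z_k$ for $0\leq k\leq n-2$.}
\end{equation}

\begin{prop}[{Cho--McCullough \cite{CM}}]\label{prop:tree}
$\T$ is a tree.
\end{prop}

\begin{proof}
A cycle would give a path with $n\geq2$ and $Z_n=Z_0$. Its last curve would belong to $Z_0$ and, by \eqref{E:last}, cross $Z_0$, which is absurd.

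Connectivity is the usual disk surgery. We join pairs $Z=\{b,c\}$ and $Z'$ by induction on $i(Z,Z')$. If this is zero, then $Z\cup Z'$ is a pair or a triple and we are done. Otherwise, choose disk systems for $Z$ and $Z'$ that meet only in arcs. An arc that is outermost in a disk of $Z'$ cuts off a subarc $\omega$ of $Z'$ whose interior misses $Z$ and whose ends lie on the same side of one curve of $Z$, say $b$. Close up $\omega$ with each of the two arcs of $b\setminus\partial\omega$, and push the results off $Z$. This gives simple loops $b',b''$, each meeting $Z'$ fewer times than $b$ does. Both bound disks, since the disks of $Z$ cut $V_2$ into a ball. As $[b']+[b'']=[b]$ in $H_1(S;\Z/2)$, we may assume that $[b']$ is not in the span of $[c]$. Then $\{b',c\}$ is a pair, joined to $Z$ through the triple $\{b,b',c\}$, and to $Z'$ by induction.
\end{proof}

\subsection{Growth of legal segments}\label{S:growth}

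Fix a pair $Z$, and a finite subtree of $\T$ containing $Z$ and its images under a finite generating set of $G$. The $G$--translates of this subtree have connected union, which is a subtree $\T_G$ with finite quotient by $G$. An element fixing a vertex has a power fixing a curve, so $G$ acts freely on $\T_G$. Hence $\T_G$ is locally finite, and $g\mapsto gZ$ is a quasi-isometry $G\to\T_G$ by the Milnor--\v{S}varc lemma.

\begin{lemma}\label{lem:M}
There is an integer $M\geq1$ such that no curve belongs to $M$ distinct triples of $\T_G$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a curve and $P$ a triple. If $\gamma\in gP$, then $g^{-1}\gamma$ is one of the three curves of $P$, and this curve determines $g\in G$. So $\gamma$ belongs to at most three triples in each of the finitely many $G$--orbits.
\end{proof}

We fix such an $M$ for the rest of the paper.

\begin{lemma}\label{lem:growth}
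Given a path in $\T_G$, let $\sigma$ be a $k$--legal segment that crosses $Z_k$ more than $2M$ times. Then $\sigma$ crosses $Z_j$ at least $2^{\lfloor (k-j)/M\rfloor}$ times, for $0\leq j\leq k$.
\end{lemma}

\begin{proof}
Write $|x|$ for the number of crossings of $\sigma$ with a curve $x$, and $n_j$ for the number with $Z_j$. For $1\leq j\leq k$, Lemma~\ref{lem:legal} gives $|a_j|\geq n_j-1$, and so
\begin{equation}\label{E:step}
n_{j-1}=|a_j|+|r_j|\ \geq\ n_j-1+|r_j|.
\end{equation}
Suppose $k\geq M$. By Lemma~\ref{lem:M}, the curves $r_{k-M+1},\ldots,r_k$ are not all equal; say $r_t\neq r_{t+1}$. Since $r_t$ belongs to $Z_t=\{a_{t+1},r_{t+1}\}$, it equals $a_{t+1}$. Therefore $|r_t|\geq n_{t+1}-1\geq n_k-M$, by \eqref{E:step}. Summing \eqref{E:step} over $k-M<j\leq k$ now gives $n_{k-M}\geq 2n_k-2M$, that is,
\[ n_{k-M}-2M\ \geq\ 2(n_k-2M). \]
By iteration, $n_{k-qM}\geq 2M+2^q$ whenever $0\leq qM\leq k$. For $q=\lfloor (k-j)/M\rfloor$, fewer than $M$ steps remain to reach $j$, and by \eqref{E:step} each loses at most one crossing.
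\end{proof}

\begin{definition}
Given a path in $\T_G$, a curve is \emph{$k$--deep} if it has a $k$--legal segment that crosses $Z_k$ more than $2M$ times.
\end{definition}

This property depends only on the cyclic order in which the curve crosses the components of $P_k$. It is thus independent of the metric, and is preserved when an element of $G$ is applied to both the curve and the path.

\begin{lemma}\label{lem:ray}
For any ray in $\T_G$ and any curve $\delta$,
\begin{enumerate}
\item[(a)] the sequence $i(\delta,Z_k)$ is unbounded, and
\item[(b)] $\delta$ is $k$--deep for only finitely many $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subpaths from $Z_k$ to $Z_{k+M}$ fall into finitely many $G$--orbits. So there is one of them, $W$, such that $gW$ lies in the ray for infinitely many $g\in G$. A curve crossing no curve of $W$ would belong to each of the $M$ triples of $W$, as these are pants decompositions. By Lemma~\ref{lem:M} there is no such curve, so the curves of $W$ fill $S$. Consequently, only finitely many curves cross them at most a given number of times. If $i(\delta,Z_k)$ were bounded, two of the curves $g^{-1}\delta$ would therefore coincide. This is impossible, since $G$ acts freely on curves.

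(b) Suppose otherwise, and fix $j\geq1$. By Lemmas~\ref{lem:legal} and~\ref{lem:growth}, $\delta$ has $j$--legal segments that cross $Z_j$ arbitrarily often, and hence run around $\delta$ arbitrarily many times. So $\delta$ itself is $j$--legal. This holds for all $j$, so $i(\delta,Z_j)$ is non-increasing by \eqref{E:monotone}, contradicting (a).
\end{proof}

\subsection{Nesting and convex cocompactness}\label{S:nesting}

The following proposition converts distance in $\T_G$ into distance in the curve graph.

\begin{prop}\label{prop:nesting}
There is an integer $L\geq1$ with the following property. For any path in $\T_G$ and any $k\geq1$, if $\gamma$ is a $(k+L)$--deep curve and $\gamma'$ is a curve with $i(\gamma,\gamma')=0$, then $\gamma'$ is $k$--deep.
\end{prop}

We prove this by taking a limit, using these standard facts; see \cite[Chapters~3 and~4]{CB}. The closure of a simple complete geodesic is a geodesic lamination, and every lamination contains a minimal one. A minimal lamination $\mu$ that is not a curve lies in the interior of a component $Y$ of $S$ cut along a possibly empty multicurve, in such a way that $Y\setminus\mu$ consists of ideal polygons and one annulus (a crown) along each component of $\partial Y$. In particular, $\mu$ meets every essential arc in $Y$. When $Y=S$ we say that $\mu$ \emph{fills}.

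\begin{lemma}\label{lem:fills}
Given a ray in $\T_G$, let $\mu$ be a minimal lamination whose leaves are $k$--legal for all $k$. Then $\mu$ fills.
\end{lemma}

\begin{proof}
By \eqref{E:monotone} and Lemma~\ref{lem:ray}(a), $\mu$ is not a curve. Let $Y$ be as above, and suppose $\partial Y\neq\emptyset$. By Lemma~\ref{lem:ray}(a), the number of arcs of $Z_k\cap Y$ is unbounded. These arcs are disjoint and essential, so they fall into at most $3|\chi(Y)|\leq 6$ isotopy classes. Hence for infinitely many $k$, more than $2M$ of them are parallel.

For such a $k$, the outermost two of these parallel arcs are the ends of a geodesic rectangle $R\subset Y$ that contains the others and has its two sides on $\partial Y$. Every component of $P_k\cap R$ runs from side to side. Some leaf of $\mu$ enters $R$ through an end, and since it misses $\partial Y$, it leaves through the other end. In doing so it crosses the same arcs of $P_k$, in the same order, as a side of $R$ does. That side is therefore $k$--legal, and it crosses $Z_k$ more than $2M$ times.

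It follows that some component of $\partial Y$ is $k$--deep for infinitely many $k$, contradicting Lemma~\ref{lem:ray}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nesting}]
Deleting an initial part of the path reduces us to $k=1$. Suppose that for every $L$ there are a path in $\T_G$ and curves $\gamma_L,\gamma_L'$ with $i(\gamma_L,\gamma'_L)=0$, such that $\gamma_L$ is $(L+1)$--deep and $\gamma_L'$ is not $1$--deep. Since $\T_G$ is locally finite with finite quotient, we may translate by elements of $G$ and pass to a subsequence so that the paths converge to a ray $Z_0,P_1,Z_1,\ldots$. That is, for large $L$ they agree with the ray on any given initial part. Legality will now refer to this ray.

Let $\sigma_L$ be a segment showing that $\gamma_L$ is $(L+1)$--deep for its path. By Lemma~\ref{lem:legal}, for each fixed $j$ it is $j$--legal once $L$ is large. By Lemma~\ref{lem:growth}, its number of crossings with $Z_0$ tends to infinity, and hence so does its length. Along a further subsequence, the unit tangent vectors at the midpoints of the $\sigma_L$ converge to a vector tangent to a simple complete geodesic. Let $\mu$ be a minimal lamination in the closure of this geodesic.

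Every segment of a leaf of $\mu$ is a limit of subsegments of the $\sigma_L$. Two crossings with $Z_j$ joined by an arc that misses $a_j$ persist under small perturbations. So the leaves of $\mu$ are $j$--legal for all $j$, and $\mu$ fills by Lemma~\ref{lem:fills}.

Pass to a subsequence once more, so that unit tangent vectors to the $\gamma'_L$ converge to a vector tangent to a simple complete geodesic $\ell$. Since $\gamma_L'$ does not cross $\gamma_L$, the geodesic $\ell$ does not cross $\mu$. Thus $\ell$ is either a leaf of $\mu$, or lies in a complementary ideal polygon and is asymptotic to a leaf. In both cases its closure contains $\mu$, by minimality. Every segment of a leaf of $\mu$ is therefore also a limit of segments of the $\gamma_L'$.

Since $\mu$ is minimal and fills, each leaf crosses $Z_1$ infinitely often. Choose a segment of a leaf, with endpoints off $P_1$, that crosses $Z_1$ more than $2M$ times. It is $1$--legal, and all nearby segments cross the curves of $P_1$ in the same order. Hence $\gamma_L'$ is $1$--deep for large $L$, a contradiction.
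\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\in G$, and consider the path in $\T_G$ from $Z_0=Z$ to $Z_n=gZ$, where $2n=d_{\T}(Z,gZ)$. Suppose $n\geq2$, and let $\beta\in gZ$ be the last curve of the path. Choose a geodesic
\[ \beta=\gamma_0,\ \gamma_1,\ \ldots,\ \gamma_m=r_1 \]
in $\CS$, where we recall that $r_1\in Z_0\cap Z_1$.

We claim that $mL\geq n-2$. If not, then $1+mL\leq n-2$. By \eqref{E:last}, a segment running $2M+1$ times around $\beta$ shows that $\beta$ is $(1+mL)$--deep. Applying Proposition~\ref{prop:nesting} $m$ times, we find that $r_1$ is $1$--deep. But $r_1$ does not cross $Z_1$, which proves the claim.

Now fix a curve $\alpha\in Z$. It is within distance $1$ of $r_1$ in $\CS$, and $g\alpha$ is within distance $1$ of $\beta$. Therefore
\[ d_{\CS}(\alpha,g\alpha)\ \geq\ \frac{d_{\T}(Z,gZ)-4}{2L}-2, \]
and this also holds, trivially, when $n<2$. Since $g\mapsto gZ$ is a quasi-isometry to $\T_G$, we have a lower bound for $d_{\CS}(\alpha,g\alpha)$ that is linear in the word length of $g$. A linear upper bound follows from the triangle inequality. So the orbit map $G\to\CS$ is a quasi-isometric embedding, and $G$ is convex cocompact.
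\end{proof}

\begin{remark}
A reader willing to quote \cite{BBKL}, as is done in \cite{CL}, may stop at Lemma~\ref{lem:growth}. With $g$, $n\geq3$, and $\beta$ as in the last proof, that lemma and \eqref{E:last} give
\[ (2M+1)\,i(\beta,Z)\ \geq\ 2^{\lfloor (n-2)/M\rfloor}, \]
so the hyperbolic length of $gZ$ is at least exponential in $n$. It is at most exponential in the word length of $g$ in $\mcg(S)$, because each generator of $\mcg(S)$ has a bi-Lipschitz representative. Hence $G$ is undistorted in $\mcg(S)$, and the main theorem of \cite{BBKL} says that a finitely generated, undistorted, purely pseudo-Anosov subgroup is convex cocompact.
\end{remark}

\end{document}
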